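# A short self-contained proof of uniqueness and non-degeneracy for weakly anisotropic polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricaud proved that the Pekar functional of a weakly anisotropic medium has a unique, symmetric and non-degenerate minimizer. His proof rests on the isotropic theorems of Lieb and Lenzmann. We give a short proof that assumes neither. The main observation is that the radial Pekar functional is uniformly convex when the enclosed mass is used as the independent variable. Together with one reflection inequality, this gives isotropic uniqueness and non-degeneracy at once. The anisotropic theorem then follows from the positivity of a single quadratic form.

## 1. Introduction

### The theorem

For a real, even, measurable kernel $V$ on $\mathbb R^3$, put
$$[V]=\sup_{x\ne0}|x|\,|V(x)|,\qquad D_V(f,g)=\iint V(x-y)f(x)g(y)\,dx\,dy,\qquad D_V(f)=D_V(f,f).$$
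The Coulomb kernel is $V_0(x)=1/|x|$. A *minimizer of mass $\lambda$* is a minimizer of
$$E_V(\psi)=\tfrac12\|\nabla\psi\|_2^2-\tfrac12D_V(|\psi|^2)$$
among all $\psi\in H^1(\mathbb R^3;\mathbb C)$ with $\|\psi\|_2^2=\lambda$. A nonnegative minimizer $u$ solves
$$-\tfrac12\Delta u+\mu_u u-(V*u^2)u=0\tag{1}$$
with a Lagrange multiplier $\mu_u$. The linearized operator, on $L^2$ with domain $H^2$, is
$$L_u\xi=-\tfrac12\Delta\xi+\mu_u\xi-(V*u^2)\xi-2u\,\bigl(V*(u\xi)\bigr).$$

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. Let $c,\lambda>0$, and let $V$ be an even kernel with $[V-cV_0]\le c\delta$. Then there is a positive $u\in H^3(\mathbb R^3)$ such that:*

*(a) the minimizers of mass $\lambda$ are exactly the functions $e^{i\theta}u(\cdot-y)$, with $\theta\in\mathbb R$ and $y\in\mathbb R^3$;*

*(b) $u\circ R=u$ for every $R\in O(3)$ with $V\circ R=V$;*

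*(c) $\ker L_u=\operatorname{span}\{\partial_1u,\partial_2u,\partial_3u\}$.*

This contains the main theorem of Ricaud [10, Theorem 7].

**Corollary 2.** *Let $M$ and $S$ denote real symmetric $3\times3$ matrices, and consider either of the models*

*(i) $V(x)=|x|^{-1}-|M^{-1}x|^{-1}$, where $0<s<1$, $0<M<1$ and $\|M-s\,\mathrm{Id}\|<(1-s)\delta$;*

*(ii) $V(x)=|(1-S)^{-1}x|^{-1}$, where $0\le s<1$, $0\le S<1$ and $\|S-s\,\mathrm{Id}\|<(1-s)\delta$.*

*For every $\lambda>0$, the minimizer is unique up to phase and translation. Suitably translated, it is even along each eigenvector of the matrix. The positive minimizer satisfies (c).*

*Proof.* If $A$ is invertible and $y=A^{-1}x$, then $|x|/|A^{-1}x|=|Ay|/|y|$. This differs from any $a\ge0$ by at most $\|A-a\,\mathrm{Id}\|$. Hence Theorem 1 applies in both cases with $c=1-s$. The reflection along an eigenvector commutes with the matrix, so it preserves $V$. ∎

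### Previous proofs

For $V=V_0$, Lieb [5] proved uniqueness using a strict Riesz rearrangement inequality and an analysis of the radial equation. Non-degeneracy is due to Lenzmann [4] and to Wei and Winter [11]. Lenzmann expands in spherical harmonics, applies Perron–Frobenius theory in the nonradial sectors, and treats the radial sector by a separate integro-differential argument.

Ricaud's proof, the only one of Corollary 2 that I know, takes both isotropic theorems as input. It combines them with compactness of minimizing sequences and the implicit function theorem. Related perturbation results, such as [13] and [3], rest on the same two theorems.

The recent preprints [2, 12] give new proofs in the isotropic case. They cover all positive solutions of a much larger family of equations. Both use spherical harmonics and a separate radial spectral analysis, and they deduce uniqueness by a continuation or minimax argument.

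### What is new

The isotropic theory is replaced here by two elementary inequalities. Applied to minimizers, they give uniqueness. Applied along a curve of almost minimizers, the same inequalities give non-degeneracy.

| Step | Route through [5], [4], [10] | Here |
|---|---|---|
| Radial symmetry | strict Riesz inequality | reflection (Lemma 4) |
| Nonradial kernel | spherical harmonics, Perron–Frobenius | the same lemma |
| Radial uniqueness | analysis of the radial equation | convexity (Lemma 5) |
| Radial kernel | analysis of the linearized radial equation | the same lemma |
| Anisotropic case | implicit function theorem | one quadratic form (Lemma 7) |

No decay estimate or spectral theory is needed. To my knowledge, Lemma 5 and the resulting proof of Proposition 6 are new. Theorem 1 is also slightly more general than Ricaud's theorem, since $V$ need not be homogeneous. As in [10], $\delta$ is not explicit. The further results of [10] on general anisotropic media are neither used nor reproved.

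Several ingredients are borrowed. Benguria and Loss [1] used the cumulative mass as a variable in one-dimensional Lieb–Thirring problems. Moroz and Van Schaftingen [9] applied polarization to Choquard ground states, and the use of planes that bisect the mass follows Lopes [8]. Lemma 3 is the usual compactness argument of Lions [7], included for completeness. The contradiction scheme in Lemma 7 is also standard.

We quote only the following textbook facts (see, for example, [6]):

- the Sobolev and Rellich embeddings, and the chain rule for $|\psi|$ in $H^1$;
- Hardy's inequality $\|g/|x|\|_2\le2\|\nabla g\|_2$;
- the positivity of the kernel $e^{-\sqrt a|x|}/(4\pi|x|)$ of $(-\Delta+a)^{-1}$, for $a>0$;
- Newton's theorem: the mean of $|x-y|^{-1}$ over $|y|=r$ is $1/\max(|x|,r)$.

## 2. Preliminaries

Put $k=c\lambda$, $\psi(x)=\lambda^{1/2}k^{3/2}\varphi(kx)$ and $W(x)=V(x/k)/(ck)$. Then $E_V(\psi)=\lambda k^2E_W(\varphi)$ and $[W-V_0]=[V-cV_0]/c$. The linearized operators correspond under this dilation, up to the factor $k^2$. So we assume from now on that
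$$c=\lambda=1,\qquad [V-V_0]\le\tfrac12 .$$
In particular $\frac12V_0\le V\le\frac32V_0$. We call $\psi$ *normalized* if $\|\psi\|_2=1$, and write $I_V$ for the infimum of $E_V$ over normalized functions. We drop the subscript $V$ when it is clear.

By the Cauchy–Schwarz and Hardy inequalities, every kernel $W$ satisfies
$$\|W*(fg)\|_\infty\le2[W]\,\|f\|_2\|\nabla g\|_2,\qquad |D_W(fg,h)|\le 2[W]\,\|f\|_2\|\nabla g\|_2\|h\|_1.\tag{2}$$
For real functions $u\in H^1$ and $v_n\rightharpoonup0$ in $H^1$, we also have
$$\|uv_n\|_1\to0,\qquad D(u^2,v_n^2)\to0.\tag{3}$$
Indeed, by (2) and density we may assume $u\in C_c^\infty$. Then $V*u^2$ is bounded and vanishes at infinity, while $v_n\to0$ in $L^2_{\rm loc}$.

**Lemma 3.** *(a) Every nonnegative minimizing sequence has a subsequence which, after translations, converges in $H^1$ to a minimizer. In particular, minimizers exist.*

*(b) Every minimizer is a constant phase times a positive minimizer $u\in H^3\subset C^1$. Moreover $\mu_u=\frac12D(u^2)-E(u)>0$, and $\partial_1u,\partial_2u,\partial_3u$ are linearly independent elements of $\ker L_u$.*

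*Proof.* (a) Since $E(|\psi|)\le E(\psi)$, a nonnegative minimizing sequence $(u_n)$ exists. Spreading out a fixed function by dilation shows that $I<0$. By (2), every normalized $u$ satisfies
$$E(u)\ge\tfrac12\|\nabla u\|_2^2-\tfrac32\|\nabla u\|_2.\tag{4}$$
So $I$ is finite, $(u_n)$ is bounded in $H^1$, and $\liminf D(u_n^2)\ge-2I>0$. Split $V$ at $|x|=\ell$ and use the Sobolev inequality on the unit cubes $\Omega$ of a grid:
$$D(u_n^2)\le\frac{3}{2\ell}+C_\ell\|u_n\|_4^4\le\frac{3}{2\ell}+C'_\ell\|u_n\|_{H^1}^2\sup_\Omega\|u_n\|_{L^4(\Omega)}^2 .$$
Taking $\ell$ large, we see that the supremum stays away from $0$. By Rellich's theorem, after translating and passing to a subsequence, $u_n\rightharpoonup u\neq0$.

Let $a=\|u\|_2^2\in(0,1]$ and $v_n=u_n-u$. Then $\|v_n\|_2^2\to1-a$, and (2) and (3) give
$$E(u_n)=E(u)+E(v_n)+o(1).$$
If $0<\|v\|_2\le1$, then $E(v)\ge\|v\|_2^4\,E(v/\|v\|_2)\ge\|v\|_2^4\,I$. Hence $I\ge(a^2+(1-a)^2)I$, which forces $a=1$. Now $E(u)\ge I$, and $D(v_n^2)\to0$ by (2). The last display therefore gives $E(u)=I$ and $\|\nabla v_n\|_2\to0$.

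(b) If $\psi$ is a minimizer, so is $u=|\psi|$. Testing (1) with $u$ gives the formula for $\mu_u$. By (2), the function $\Phi=V*u^2$ and its gradient $2V*(u\nabla u)$ are bounded. So $u=(-\frac12\Delta+\mu_u)^{-1}(\Phi u)$ lies in $H^3$ and is everywhere positive.

Since $|\nabla\psi|^2=|\nabla u|^2+u^2|\nabla(\psi/u)|^2$ and $E(\psi)=E(u)$, the phase $\psi/u$ is constant. Differentiating (1) gives $L_u\partial_ju=0$. These derivatives are independent because a nonzero $L^2$ function cannot be constant along a direction. ∎

Call a real $\rho\in L^1(\mathbb R^3)$ *balanced* if
$$\int\rho(x)\operatorname{sgn}(x_j)\,dx=0\qquad(j=1,2,3).$$
Call a minimizer $u$ *centered* if $u>0$ and $u^2$ is balanced. Every positive minimizer has a centered translate: move the medians of the three marginals of $u^2$ to $0$.

The quadratic form of $L_u$, defined for real $\xi\in H^1$, is
$$q_u(\xi)=\tfrac12\|\nabla\xi\|_2^2+\mu_u\|\xi\|_2^2-D(u^2,\xi^2)-2D(u\xi).$$

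## 3. Two inequalities for the Coulomb kernel

In this section and the next, $V=V_0$.

### Reflection

Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the reflection in $\partial H$. The kernel
$$K(x,y)=|x-y|^{-1}-|x-\sigma y|^{-1}$$
is symmetric and strictly positive on $H\times H$. For real $\rho\in L^1$, define
$$B_H(\rho)=\iint_{H\times H}K(x,y)\,g_+(x)\,g_-(y)\,dx\,dy,\qquad g=\rho-\rho\circ\sigma,$$
where $g_\pm=\max(\pm g,0)$.

**Lemma 4.** *(a) If $u\in H^1$ is nonnegative and normalized, then $E(u)-I\ge B_H(u^2)$.*

*(b) If $\rho$ is balanced and $B_H(\rho)=0$ for every such $H$, then $\rho$ is radial.*

*Proof.* (a) Let $w=\max(u,u\circ\sigma)$ on $H$ and $w=\min(u,u\circ\sigma)$ off $H$. Passing from $u$ to $w$ keeps the $\sigma$-even part and replaces the odd part, on $H$, by its absolute value. The odd part has zero trace on $\partial H$. So $w\in H^1$, $\|w\|_2=1$ and $\|\nabla w\|_2=\|\nabla u\|_2$.

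Likewise, $u^2$ and $w^2$ have the same even part. Their odd parts on $H$ are $g/2$ and $|g|/2$, where $g=u^2-u^2\circ\sigma$. Even and odd functions are $D$-orthogonal, and $D(h)=2\iint_{H\times H}K(x,y)h(x)h(y)$ for odd $h$. Therefore
$$E(u)-E(w)=\tfrac14\iint_{H\times H}K(x,y)\bigl(|g(x)g(y)|-g(x)g(y)\bigr)\,dx\,dy=B_H(u^2).$$
Since $E(w)\ge I$, this proves (a).

(b) The condition $B_H(\rho)=0$ says that $\rho-\rho\circ\sigma$ does not change sign on $H$. Hence $\rho=\rho\circ\sigma$ whenever $\int_H\rho=\int_{\sigma H}\rho$. This applies to the three coordinate reflections, so $\rho(-x)=\rho(x)$. It then applies to every $H$, and reflections generate $O(3)$. ∎

### Convexity in the mass variable

The usual substitution $f(r)=\sqrt{4\pi}\,r\,u(r)$ identifies the radial functions in $H^1(\mathbb R^3)$ with $H^1_0(0,\infty)$. It satisfies $\|u\|_2^2=\int f^2$ and $\|\nabla u\|_2^2=\int f'^2$. We always take the continuous representative of $f$.

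Let $u$ be radial, normalized and positive for $r>0$. The enclosed mass
$$m_u(r)=\int_{|x|<r}u^2=\int_0^rf^2$$
is a $C^1$ diffeomorphism from $(0,\infty)$ onto $(0,1)$. Define the *profile* $p_u$ on $(0,1)$ by
$$p_u(m_u(r))=m_u'(r)=f(r)^2.\tag{5}$$
The profile determines $u$, because the inverse function of $m_u$ is $r_{p_u}$, where
$$r_p(m)=\int_0^m\frac{d\tau}{p(\tau)}.$$

**Lemma 5.** *If $u,v\in H^1$ are radial, normalized and positive for $r>0$, then*
$$E(u)+E(v)-2I\ \ge\ \tfrac1{16}\int_0^1(p_u'-p_v')^2\,dm\ \ge\ \tfrac14\|p_u-p_v\|_\infty^2 .$$

*Proof.* Let $\mathcal P$ be the set of $p\in H_0^1(0,1)$ that are positive on $(0,1)$ and satisfy $r_p(m)<\infty$ for all $m<1$. It is closed under taking midpoints, since $r_{(p+\tilde p)/2}\le2r_p$.

Differentiating (5) gives $p_u'(m_u(r))=2f'(r)/f(r)$ almost everywhere, so
$$\int_0^1p_u'^2\,dm=4\int_0^\infty f'^2\,dr.$$
Since $f$ tends to $0$ at $0$ and at $\infty$, we have $p_u\in\mathcal P$. By Newton's theorem,
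$$D(u^2)=\int_0^1\!\!\int_0^1\frac{dm\,d\tau}{r_{p_u}(\max(m,\tau))}=\int_0^1\frac{2m\,dm}{r_{p_u}(m)}.$$
Thus $E(u)=J(p_u)$, where
$$J(p)=\frac18\int_0^1p'^2\,dm-\int_0^1\frac{m\,dm}{r_p(m)}.$$

Conversely, given $p\in\mathcal P$, define $f$ on $(0,r_p(1))$ by $f(r_p(m))=\sqrt{p(m)}$. This function tends to $0$ at both ends of the interval, and we extend it by zero if $r_p(1)<\infty$. The same changes of variables show that $f\in H^1_0(0,\infty)$, that $\int f^2=1$, and that the corresponding radial function has energy $J(p)$. Hence $J\ge I$ on $\mathcal P$.

The key point is that $1/r_p(m)$ is *concave* in $p$. Indeed, the Cauchy–Schwarz inequality writes it as a minimum of linear functions of $p$:
$$\frac1{r_p(m)}=\min\Bigl\{\int_0^mp\,\varphi^2\,d\tau\ :\ \varphi\ge0,\ \int_0^m\varphi\,d\tau=1\Bigr\},$$
with equality for $\varphi$ proportional to $1/p$. So the second term of $J$, with its sign, is convex. The parallelogram identity for the first term then gives
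$$J(p_u)+J(p_v)-2J\Bigl(\frac{p_u+p_v}2\Bigr)\ge\frac1{16}\int_0^1(p_u'-p_v')^2\,dm.$$
Since $J\ge I$ on $\mathcal P$, the first inequality follows. The second holds because $\|h\|_\infty\le\frac12\int_0^1|h'|$ for $h\in H^1_0(0,1)$. ∎

## 4. The isotropic problem

**Proposition 6.** *For $V=V_0$ there is exactly one centered minimizer $Q$. Moreover, $q_Q(\xi)>0$ for every real nonzero $\xi\in H^1$ such that $Q\xi$ is balanced and has integral zero.*

*Proof.* Centered minimizers exist by Lemma 3. They are radial by Lemma 4, and any two have the same profile by Lemma 5. This proves uniqueness.

Let $\xi$ be as in the statement, with $\|\xi\|_2=1$, and suppose that $q_Q(\xi)\le0$. For $0<t<1$ put
$$\psi_t=\sqrt{1-t^2}\,Q+te^{it}\xi,\qquad u_t=|\psi_t| .$$
These functions are normalized. The factor $e^{it}$ ensures that $u_t$ never vanishes: $\psi_t$ is real only where $\xi=0$, and there it is positive. As $t\to0$, we have $\psi_t=Q+t\xi+O(t^2)$ in $H^1$, and
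$$u_t^2=Q^2+2tQ\xi+O(t^2)\quad\text{at each point and in }L^1.\tag{6}$$

By (2), the functional $E+\mu_Q\|\cdot\|_2^2$ is a continuous polynomial on $H^1(\mathbb R^3;\mathbb C)$, viewed as a real space. Its derivative at $Q$ vanishes by (1), and its quadratic term in the direction $\xi$ is $q_Q(\xi)$. Hence $E(u_t)\le E(\psi_t)=I+t^2q_Q(\xi)+O(t^3)$, and so
$$0\le E(u_t)-I\le Ct^3.\tag{7}$$
We insert this bound into the two inequalities of Section 3.

*Reflection shows that $\xi$ is radial.* Since $Q$ is radial, Lemma 4(a) and (7) give
$$B_H\Bigl(\frac{u_t^2-Q^2}{t}\Bigr)=t^{-2}B_H(u_t^2)\le Ct .$$
By (6) and Fatou's lemma, $B_H(2Q\xi)=0$ for every $H$. By Lemma 4(b), $Q\xi$ is radial. Hence so are $\xi$ and $u_t$.

*Convexity shows that $\xi=0$.* Lemma 5 and (7) give $\|p_{u_t}-p_Q\|_\infty=O(t^{3/2})$. So by (5), for each $r>0$,
$$m_{u_t}'(r)=p_Q\bigl(m_{u_t}(r)\bigr)+o(t).\tag{8}$$
Put $h(r)=2\int_{|x|<r}Q\xi$. By (6), for each $r>0$,
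$$m_{u_t}=m_Q+th+O(t^2),\qquad m_{u_t}'=m_Q'+th'+O(t^2).$$
Since $Q\in C^1$, the profile $p_Q$ is $C^1$ on $(0,1)$. Comparing the terms of order $t$ in (8) yields
$$h'=p_Q'(m_Q)\,h\quad\text{on }(0,\infty).$$
Differentiating (5) shows that $m_Q'=4\pi r^2Q^2$ solves this same first-order linear equation. Thus $h=\kappa r^2Q^2$ for some constant $\kappa$. On the other hand, Hölder's inequality gives
$$|h(r)|\le C\|Q\|_\infty\|\xi\|_6\,r^{5/2}.$$
Since $Q(0)>0$, letting $r\to0$ forces $\kappa=0$. Then $8\pi r^2Q\xi=h'=0$, which contradicts $\|\xi\|_2=1$. ∎

## 5. The anisotropic problem

For centered minimizers $u,v$ of the same functional $E_V$, and real $\xi\in H^1$, define
$$q_{u,v}(\xi)=\tfrac12\|\nabla\xi\|_2^2+\tfrac12(\mu_u+\mu_v)\|\xi\|_2^2-\tfrac12D_V(u^2+v^2,\xi^2)-\tfrac12D_V\bigl((u+v)\xi\bigr).$$
Note that $q_{u,u}=q_u$.

**Lemma 7.** *There is $\delta\in(0,\frac12]$ with the following property. If $[V-V_0]\le\delta$ and $u,v$ are centered minimizers of $E_V$, then $q_{u,v}(\xi)>0$ for every real nonzero $\xi\in H^1$ such that $(u+v)\xi$ is balanced and has integral zero.*

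*Proof.* Otherwise there are counterexamples $V_n,u_n,v_n,\xi_n$ with
$$[V_n-V_0]\to0,\qquad \|\xi_n\|_{H^1}=1,\qquad q_{u_n,v_n}(\xi_n)\le0.$$
We pass to subsequences freely. By (4), $\|\nabla u_n\|_2\le3$. Hence (2) gives
$$E_{V_0}(u_n)=E_{V_n}(u_n)+o(1)\le E_{V_n}(Q)+o(1)=I_{V_0}+o(1).$$
By Lemma 3 and Proposition 6, $u_n(\cdot+y_n)\to Q$ in $H^1$ for some $y_n\in\mathbb R^3$. Since $u_n^2$ is balanced,
$$\int Q(x)^2\operatorname{sgn}(x_j+y_{n,j})\,dx\to0\qquad(j=1,2,3).$$
This integral is a strictly increasing function of $y_{n,j}$ that vanishes at $0$, so $y_n\to0$. Thus $u_n\to Q$ in $H^1$, and likewise $v_n\to Q$. By Lemma 3(b) and (2), both multipliers tend to $\mu_Q$, and
$$q_Q(\xi_n)=q_{u_n,v_n}(\xi_n)+o(1)\le o(1).$$

Let $\xi_n\rightharpoonup\xi$ in $H^1$, and put $\eta_n=\xi_n-\xi$. Passing to the limit in the four constraints shows that $Q\xi$ is balanced and has integral zero. Since $q_Q$ is a bounded quadratic form, $q_Q(\xi_n)=q_Q(\xi)+q_Q(\eta_n)+o(1)$. The two $D$-terms in $q_Q(\eta_n)$ tend to zero by (2) and (3). Therefore
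$$q_Q(\xi)+\tfrac12\|\nabla\eta_n\|_2^2+\mu_Q\|\eta_n\|_2^2\le o(1).$$
Proposition 6 forces $\xi=0$. Then $\xi_n=\eta_n\to0$ in $H^1$, a contradiction. ∎

**Proof of Theorem 1.** Take $\delta$ from Lemma 7, and let $u$ be a centered minimizer of $E_V$.

(a) Let $v$ be any centered minimizer, and put $\xi=u-v$. Then $(u+v)\xi=u^2-v^2$ is balanced and has integral zero. Subtracting the equations (1) for $u$ and $v$ gives
$$-\tfrac12\Delta\xi+\tfrac12\bigl(\mu_u+\mu_v-V*(u^2+v^2)\bigr)\xi+\tfrac12\bigl(\mu_u-\mu_v-V*(u^2-v^2)\bigr)(u+v)=0.$$
Multiply by $\xi$ and integrate. The term containing $\mu_u-\mu_v$ vanishes, and what remains is $q_{u,v}(\xi)=0$. By Lemma 7, $u=v$. Every minimizer becomes centered after a change of phase and a translation, so (a) follows.

(b) Since $V$ is even, $u(-\,\cdot)$ is a centered minimizer. Hence $u(-x)=u(x)$. If $V\circ R=V$, then $u\circ R$ is a positive minimizer that is also invariant under $x\mapsto-x$. It is therefore centered, and so it equals $u$.

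(c) The operator $L_u$ is real, so it suffices to consider real functions. By (1), $q_u(u)=-2D(u^2)<0$. Thus $u\notin\ker L_u$, and
$$q_u(\alpha u+\xi)=\alpha^2q_u(u)\le0\qquad(\alpha\in\mathbb R,\ \xi\in\ker L_u).$$
By Lemma 7 with $v=u$, the form $q_u$ is positive definite on a subspace defined by four linear conditions. That subspace meets $\mathbb Ru\oplus\ker L_u$ only at $0$, so $1+\dim\ker L_u\le4$. By Lemma 3(b), the kernel contains the three independent functions $\partial_ju$, which therefore span it. ∎
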